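\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{On the Interior of Self-Conformal Sets without Exact Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PSL}{\mathrm{PSL}_{2}(\R)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\begin{abstract} We construct a real-analytic iterated function system on $\R$ without exact overlaps whose attractor has positive length and empty interior. The system consists of M\"obius maps, is exponentially separated, and can have conformal dimension arbitrarily close to $2$. As a consequence, the Furstenberg measure of a finitely supported, Zariski dense random walk can be absolutely continuous and have nowhere dense support.
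\end{abstract}

\maketitle

\section{Introduction}

In 2000, Y. Peres and B. Solomyak \cite[Question 2.4]{PS} asked if a self-similar set of positive Lebesgue measure can have empty interior. Planar examples were found in 2006 by M. Cs\"ornyei, T. Jordan, M. Pollicott, D. Preiss and Solomyak \cite{CJPPS}. On the line, such attractors have long been known for maps of low regularity: see R. Bowen \cite{Bow} for $C^{1}$ maps, and also the recent bi-Lipschitz example in \cite[Theorem 1.7]{BBFLX}. For similitudes of the line, the question was only answered very recently, by K. Jiang and L. Xi \cite{JX}.

The example in \cite{JX} is built on exact overlaps. It combines expansions in two integer bases, and the proof rests on the fact that the two multiplications commute modulo $1$. Now, in dimension theory, excluding exact overlaps in a quantitative way is enough to make analytic systems behave as expected. M. Hochman and Solomyak \cite{HS} showed this for M\"obius maps under exponential separation, and A. Rapaport \cite{Ra} for general real-analytic maps. For M\"obius maps, exponential separation even yields absolute continuity in the supercritical range, see Theorem \ref{ac} below. This raises the question whether an exponentially separated analytic system of conformal dimension larger than one must have an interval in its attractor, or at least whether it must do so when the attractor has positive length. We show that the answer to both questions is no. Lebesgue measure is denoted by $\calL$, and the other terms are defined in the next section.

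\begin{thm}\label{main} For every $\epsilon > 0$ there is a finite family $\Phi$ of M\"obius contractions of $[0,1]$, with integer coefficients and attractor $K$, such that:
\begin{itemize}
\item[(i)] $\Phi$ has no exact overlaps, and is exponentially separated;
\item[(ii)] the conformal dimension of $\Phi$ exceeds $2 - \epsilon$;
\item[(iii)] there are $c,C > 0$ such that $|x - u/v| \geq cv^{-C}$ for all $x \in K$ and all integers $u$ and $v \geq 1$;
\item[(iv)] $\calL(K) > 1 - \epsilon$.
\end{itemize}
In particular, $K$ contains no rational or Liouville numbers, and has empty interior.
\end{thm}

We know of no earlier real-analytic example on the line without exact overlaps. The question for \emph{similitudes} of the line without exact overlaps is not settled here. Neither do we know if conformal dimension larger than $2$ forces interior for exponentially separated systems.

Theorem \ref{main} also has a consequence for random matrix products. Finitely supported random walks with absolutely continuous Furstenberg measures were constructed by B. B\'ar\'any, Pollicott and K. Simon \cite{BPS}, J. Bourgain \cite{Bou} and S. Kittle \cite{Ki}. The following general criterion is the main theorem of \cite{AC}.

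\begin{thm}[\cite{AC}]\label{ac} Let $\mu$ be a finitely supported probability measure on $\PSL$ whose support generates a Zariski dense subgroup, and which has exponential separation. If the random walk entropy $h$ and the Lyapunov exponent $\chi$ of $\mu$ satisfy $h > 2\chi$, then the Furstenberg measure of $\mu$ is absolutely continuous.
\end{thm}

Our construction shows that these hypotheses do not give a continuous density, even for maps which are nearly affine.

\begin{cor}\label{corollary} For every $\epsilon > 0$ there is a finite family $\Psi$ of M\"obius contractions of $[0,1]$ without exact overlaps, with $|g''/g'| \leq \epsilon$ on $[0,1]$ for all $g \in \Psi$, and with the following property. The uniform measure on $\Psi$ satisfies the hypotheses of Theorem \ref{ac}, and its Furstenberg measure is absolutely continuous with nowhere dense support.
\end{cor}

The proof of Theorem \ref{main} is elementary and does not use Theorem \ref{ac}. To expand a number $x$, we first replace it by one of the numbers $(x + j)/p$, where $p$ is a large prime, and then take a few steps of the continued fraction algorithm. This lowers the denominator of a rational number, whichever $j$ is used, so no rational has an infinite expansion. For a typical $x$, on the other hand, the choice of $j$ can be used to avoid large partial quotients forever.

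Several of the ideas have precedents. Jiang and Xi \cite{JX} also exclude a dense set of rationals, and also use a choice at each step to steer past the holes. Our steering is done with a height function satisfying an averaging inequality, a method due to A. Eskin, G. Margulis and S. Mozes \cite{EMM}, see also \cite{EM}. What it produces is akin to a badly approximable point on a fibre over a Diophantine number, as in \cite{BPV}. Exact overlaps are ruled out by reduction modulo $p$, which amounts to the familiar non-backtracking argument on the tree of $\mathrm{PGL}_{2}(\Q_{p})$, see \cite{Se}.

\section{Self-conformal sets and Farey intervals}

Let $\Phi$ be a finite family of real-analytic maps $g \colon [0,1] \to [0,1]$ with $0 < g' < 1$. Its \emph{attractor} is the unique non-empty compact set $K$ with $K = \bigcup_{g \in \Phi} g(K)$. For a word $w = (g_{1},\ldots,g_{n}) \in \Phi^{n}$, write $g_{w} := g_{1} \circ \ldots \circ g_{n}$. We say that $\Phi$ has \emph{no exact overlaps} if distinct words give distinct maps. It is \emph{exponentially separated} if there is $\theta > 0$ such that
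\begin{displaymath} \sup_{[0,1]} |g_{w} - g_{w'}| \geq \theta^{n} \quad \text{for all } n \geq 1 \text{ and all distinct } w,w' \in \Phi^{n}. \end{displaymath}
The \emph{conformal dimension} of $\Phi$ is the infimum of the numbers $t \geq 0$ for which $\sum_{n}\sum_{w \in \Phi^{n}} \|g_{w}'\|_{\infty}^{t}$ converges.

We write $\den(r)$ for the denominator of $r \in \Q$ in lowest terms, and $\|t\|$ for the distance from $t$ to $\Z$. A \emph{Farey interval} is an interval $I = [a/b,c/d] \subset [0,1]$, where $a,b,c,d$ are integers with $b,d \geq 1$ and $bc - ad = 1$. We call $(b,d)$ the \emph{denominators} of $I$; they are coprime, and $\calL(I) = 1/(bd)$. The mediant splits $I$ into two Farey intervals, its \emph{children}, with denominators $(b,b + d)$ and $(b + d,d)$. Every Farey interval descends from $[0,1]$ in this way. So, two of them are either nested or have disjoint interiors, and the larger denominator grows when we pass to a child.

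To $I$ we attach the increasing bijection $\gamma_{I} \colon [0,1] \to I$,
\begin{displaymath} \gamma_{I}(y) := \frac{a(1 - y) + cy}{\ell_{I}(y)}, \qquad \ell_{I}(y) := b(1 - y) + dy. \end{displaymath}
This is a M\"obius map given by an integer matrix of determinant one. Hence
\begin{equation}\label{farey} \gamma_{I}(y) - \gamma_{I}(s) = \frac{y - s}{\ell_{I}(y)\ell_{I}(s)} \quad \text{and} \quad \den(\gamma_{I}(s)) = \ell_{I}(s)\den(s) \end{equation}
for $y,s \in [0,1]$, where $s$ is rational in the second formula.

We need a few standard facts about the convergents $u_{n}/v_{n}$, $n \geq 0$, of an irrational number $x \in (0,1)$, see \cite{Kh}. They lie in $[0,1]$, and satisfy $v_{0} = 1$, $v_{n} \geq 2^{(n - 1)/2}$ and $\|v_{n}x\| < 1/v_{n + 1}$. For $n \geq 1$, the fractions $u_{n}/v_{n}$ and $(u_{n} + u_{n - 1})/(v_{n} + v_{n - 1})$ are the endpoints of a Farey interval containing $x$. Finally, by Legendre's theorem, every $r \in \Q$ with $|x - r| < 1/(2\den(r)^{2})$ is a convergent of $x$.

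\section{The construction of $\Phi$ and its first properties}

Fix a prime $p \geq 10^{5}$. All congruences below are modulo $p$. Put
\begin{equation}\label{constants} T := \frac{26\sqrt{p}}{\eta}, \qquad M := 3p^{5}T^{2}, \end{equation}
where $\eta \in (0,1)$ is so small that $M^{\eta} \leq 2$. Such an $\eta$ exists, because $M$ is a fixed multiple of $\eta^{-2}$.

Next, choose a set $H \subset \{1,\ldots,p - 2\}$ with $\sharp H \geq p/6$ such that
\begin{equation}\label{H} k(j + 1) \not\equiv j \quad \text{and} \quad j(k + 2) \not\equiv -1 \qquad \text{for all } j,k \in H. \end{equation}
This can be done greedily. For $j = k$ the two conditions read $j^{2} \not\equiv 0$ and $(j + 1)^{2} \not\equiv 0$, and these hold in the given range. Moreover, if one of the two variables is fixed, each condition rules out at most one value of the other. So, each element conflicts with at most four others, and we can select at least $(p - 2)/5 \geq p/6$ elements.

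A Farey interval with denominators $(b,d)$ is called \emph{admissible} if
\begin{itemize}
\item[(A1)] $p < b,d \leq M$,
\item[(A2)] $1/3 \leq b/d \leq 3$, and
\item[(A3)] $(k + 1)b \not\equiv kd$ for all $k \in H$.
\end{itemize}
It is \emph{maximal} if it is admissible and lies in no other admissible interval. There are finitely many maximal intervals, and their interiors are disjoint. By \eqref{farey} and (A1), every rational in a maximal interval $I$ has denominator larger than $p$. Therefore $I \subset (j/p,(j + 1)/p)$ for a unique integer $j = j(I)$. We define
\begin{displaymath} g_{I}(y) := p\gamma_{I}(y) - j(I), \qquad \Phi := \{g_{I} : I \text{ is maximal and } j(I) \in H\}. \end{displaymath}
Each $g_{I}$ maps $[0,1]$ into $(0,1)$, and $0 < g_{I}' = p/\ell_{I}^{2} < 1/p$. Let $K \subset (0,1)$ be the attractor of $\Phi$.

We record how $g_{I}$ acts on denominators. If $s \in [0,1]$ is rational and $\rho = \gamma_{I}(s)$, then
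\begin{equation}\label{cases} \den(g_{I}(s)) = \begin{cases} \den(\rho) & \text{if } p \nmid \den(\rho),\\ \den(\rho)/p & \text{if } p \mid \den(\rho). \end{cases} \end{equation}
Combining this with \eqref{farey} and (A1), we get
\begin{equation}\label{heights} (1 + 1/p)\den(s) \leq \den(g_{I}(s)) \leq M\den(s). \end{equation}

The next lemma says that the maximal intervals cover everything except small neighbourhoods of the rationals of low height.

\begin{lemma}\label{cover} Let $\delta \geq 3/M$, and let $\xi \in (0,1)$ be an irrational number with $\|v\xi\| \geq \delta$ for $1 \leq v \leq p$. Then $\xi$ lies in a maximal interval whose denominators are at most $3/\delta$.
\end{lemma}

\begin{proof} Let $v_{n}$ be the first denominator of a convergent of $\xi$ which exceeds $p$. Then $\delta \leq \|v_{n - 1}\xi\| < 1/v_{n}$. The point $\xi$ lies in a Farey interval $I$ with denominators $v_{n}$ and $v_{n} + v_{n - 1}$, in some order. The denominators of $I$ and of both its children lie in $(p,3v_{n}] \subset (p,3/\delta]$, and all three intervals satisfy (A1) and (A2).

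Suppose that $I$ fails (A3). Then its denominators are congruent to a non-zero multiple of $(j,j + 1)$, for some $j \in H$. Those of its children are congruent to non-zero multiples of $(j,2j + 1)$ and $(2j + 1,j + 1)$. For $k \in H$, both of the numbers
\begin{align*} (k + 1)j - k(2j + 1) & = j - k(j + 1),\\ (k + 1)(2j + 1) - k(j + 1) & = j(k + 2) + 1 \end{align*}
are non-zero modulo $p$, by \eqref{H}. So, both children satisfy (A3).

In either case, $\xi$ lies in an admissible interval with denominators at most $3/\delta$. The maximal interval containing it obeys the same bound.
\end{proof}

We can now verify the first three claims of Theorem \ref{main}.

\begin{lemma}\label{free} The family $\Phi$ has no exact overlaps, and is exponentially separated.
\end{lemma}

\begin{proof} For $I = [a/b,c/d]$ and $j = j(I)$, the map $g_{I}$ is given by the matrix
\begin{displaymath} A_{I} := \begin{pmatrix} p & -j \\ 0 & 1 \end{pmatrix}\begin{pmatrix} c - a & a \\ d - b & b \end{pmatrix} \equiv \begin{pmatrix} -j \\ 1 \end{pmatrix}\begin{pmatrix} d - b & b \end{pmatrix}, \end{displaymath}
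which has determinant $p$. The row vector on the right is non-zero modulo $p$. By (A3), so is its product with the column vector $(-k,1)^{t}$ for any $k \in H$, since this product equals $(k + 1)b - kd$. Consequently, for a word $w = (g_{I_{1}},\ldots,g_{I_{n}}) \in \Phi^{n}$, the matrix $A_{w} := A_{I_{1}}\cdots A_{I_{n}}$ has rank one modulo $p$, and its columns span the same line as $(-j(I_{1}),1)^{t}$. As $\det A_{w} = p^{n}$, the entries of $A_{w}$ have no common factor.

Assume that $g_{w} = g_{w'}$, where $w' = (g_{I_{1}'},\ldots,g_{I_{m}'})$. The matrices $A_{w}$ and $A_{w'}$ are proportional and primitive, so $A_{w} = \pm A_{w'}$. Comparing determinants gives $m = n$, and comparing column spaces modulo $p$ gives $j(I_{1}) = j(I_{1}') =: j$. The non-degenerate interval $g_{w}([0,1])$ is then contained in both $pI_{1} - j$ and $pI_{1}' - j$, which forces $I_{1} = I_{1}'$. Cancelling the first map and repeating, we find that $w = w'$.

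If $w,w' \in \Phi^{n}$ are distinct, the M\"obius maps $g_{w}$ and $g_{w'}$ differ at one of the points $0,1/2,1$. By \eqref{heights}, the two values are rationals with denominators at most $2M^{n}$. They are therefore at least $(4M^{2})^{-n}$ apart.
\end{proof}

\begin{lemma}\label{count} There is a subfamily $\Phi_{0} \subset \Phi$ with $\sharp \Phi_{0} \geq p^{2}/12$ such that $g' \geq 1/(72^{2}p)$ on $[0,1]$ for all $g \in \Phi_{0}$. In particular, the conformal dimension of $\Phi$ is at least $\log(p^{2}/12)/\log(72^{2}p)$.
\end{lemma}

\begin{proof} Let $\Phi_{0}$ consist of those $g_{I} \in \Phi$ for which the denominators of $I$ are at most $72p$. The bound for the derivatives is then clear. Take $\delta = 1/(24p)$. The points $\xi \in [0,1]$ with $\|v\xi\| < \delta$ for some $1 \leq v \leq p$ have measure at most $2p\delta = 1/12$, while the intervals $(j/p,(j + 1)/p)$, $j \in H$, have total length at least $1/6$. By Lemma \ref{cover}, the intervals $I$ with $g_{I} \in \Phi_{0}$ cover a set of measure at least $1/12$. Each has length less than $p^{-2}$, so there are at least $p^{2}/12$ of them. The last claim follows by summing over words in $\Phi_{0}$ only.
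\end{proof}

\begin{lemma}\label{descent} There are $c,C > 0$ such that $|x - r| \geq c\den(r)^{-C}$ for all $x \in K$ and $r \in \Q$.
\end{lemma}

\begin{proof} Let $\lambda \in (0,1)$ be the minimum of $g'(y)$ over $g \in \Phi$ and $y \in [0,1]$, and define $C$ by $(1 + 1/p)^{C} = 1/\lambda$. Since $K$ is a compact subset of $(0,1)$, we have
\begin{displaymath} c := \min_{g \in \Phi} \dist(g(K),\R \setminus g([0,1])) > 0. \end{displaymath}
We argue by induction on $\den(r)$. Write $x = g(y)$ with $g \in \Phi$ and $y \in K$. If $r \notin g([0,1])$, then $|x - r| \geq c$. Otherwise $r = g(s)$ for a rational $s \in [0,1]$, and $\den(s) < \den(r)$ by \eqref{heights}; in particular, this case cannot occur when $\den(r) = 1$. The induction hypothesis and \eqref{heights} now give
\begin{displaymath} |x - r| \geq \lambda|y - s| \geq \lambda c\den(s)^{-C} \geq \lambda c(1 + 1/p)^{C}\den(r)^{-C} = c\den(r)^{-C}. \qedhere \end{displaymath}
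\end{proof}

The lower bound in Lemma \ref{count} tends to $2$ as $p \to \infty$. Thus, Theorem \ref{main} will follow by taking $p$ large, once we know that
\begin{equation}\label{goal} \calL(K) \geq 1 - p^{-1/2}. \end{equation}

\section{Proof of $\calL(K) \geq 1 - p^{-1/2}$}

For an irrational $x \in (0,1)$ and $r \in \Q$, write
\begin{displaymath} \kappa(x,r) := \den(r)^{2}|x - r|, \qquad \calR(x) := \{r \in \Q : \kappa(x,r) < 1/2\}. \end{displaymath}
Our height function is
\begin{displaymath} V(x) := \sum_{r \in \calR(x)} \den(r)^{-\eta}\kappa(x,r)^{-1/2}, \end{displaymath}
and we will show that $K$ contains the set
\begin{displaymath} G := \{x \in (0,1) \setminus \Q : V(x) \leq T\}. \end{displaymath}
By Legendre's theorem, $\calR(x)$ consists of convergents of $x$. Hence $\calR(x) \subset [0,1]$, and
\begin{equation}\label{geometric} \sum_{r \in \calR(x)} \den(r)^{-\eta} \leq 1 + \frac{1}{1 - 2^{-\eta/2}} \leq \frac{5}{\eta}. \end{equation}

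\begin{lemma}\label{large} We have $\calL(G) \geq 1 - p^{-1/2}$.
\end{lemma}

\begin{proof} There are at most $2v$ rationals in $[0,1]$ with denominator $v$, so
\begin{displaymath} \int_{0}^{1} V(x) \, dx \leq \sum_{v = 1}^{\infty} 2v^{1 - \eta}\int_{|t| < 1/(2v^{2})} \frac{dt}{(v^{2}|t|)^{1/2}} = 4\sqrt{2}\sum_{v = 1}^{\infty} v^{-1 - \eta} \leq \frac{12}{\eta}. \end{displaymath}
Markov's inequality gives $\calL([0,1] \setminus G) \leq 12/(\eta T) < p^{-1/2}$.
\end{proof}

The heart of the matter is the following lemma. The reason behind it is that a good rational approximation to $x$ becomes $p$ times worse on passing to $(x + j)/p$, for all but one value of $j$.

\begin{lemma}\label{step} For every $x \in G$ there are $g \in \Phi$ and $y \in G$ with $x = g(y)$.
\end{lemma}

\begin{proof} We first find one candidate for $y$ for each $j \in H$, and then show that the average of $V$ over the candidates is at most $T$.

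Each term in the sum $V(x)$ is at most $T$. So, $\kappa(x,r) \geq T^{-2}\den(r)^{-2\eta}$ for $r \in \calR(x)$, and the same bound is trivial for $r \notin \calR(x)$. Thus
\begin{displaymath} |x - r| \geq T^{-2}\den(r)^{-4}, \qquad r \in \Q. \end{displaymath}
Fix $j \in H$, and put $\xi_{j} := (x + j)/p$. For $1 \leq v \leq p$ and $u \in \Z$, the rational $pu/v - j$ has denominator at most $p$, whence
\begin{displaymath} |v\xi_{j} - u| = \frac{v}{p}\left|x - \left(\frac{pu}{v} - j\right)\right| \geq \frac{1}{p^{5}T^{2}} = \frac{3}{M}. \end{displaymath}
By Lemma \ref{cover}, the point $\xi_{j}$ lies in a maximal interval $I_{j}$, and evidently $j(I_{j}) = j$. Setting $y_{j} := \gamma_{I_{j}}^{-1}(\xi_{j})$, an irrational number in $(0,1)$, we have $g_{I_{j}} \in \Phi$ and $x = g_{I_{j}}(y_{j})$.

Split $V(y_{j}) = V'_{j} + V''_{j}$, where $V'_{j}$ collects the terms $s \in \calR(y_{j})$ with $\kappa(y_{j},s) \geq 1/(6p)$. By \eqref{geometric} and \eqref{constants},
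\begin{equation}\label{poor} V'_{j} \leq \frac{5\sqrt{6p}}{\eta} \leq \frac{T}{2}. \end{equation}
To estimate $V''_{j}$, let $s \in \calR(y_{j})$ satisfy $\kappa(y_{j},s) < 1/(6p)$, and write
\begin{displaymath} \rho := \gamma_{I_{j}}(s), \qquad r := g_{I_{j}}(s) = p\rho - j. \end{displaymath}
From \eqref{farey} and (A2) we obtain
\begin{displaymath} \kappa(\xi_{j},\rho) = \frac{\ell_{I_{j}}(s)}{\ell_{I_{j}}(y_{j})}\kappa(y_{j},s) \leq 3\kappa(y_{j},s). \end{displaymath}
Let us call $j$ \emph{exceptional for $r$} if $p$ does not divide $\den((r + j)/p)$. Since $|x - r| = p|\xi_{j} - \rho|$, formula \eqref{cases} shows that
\begin{displaymath} \kappa(x,r) = e_{j}(r)\kappa(\xi_{j},\rho) \leq 3e_{j}(r)\kappa(y_{j},s), \quad \text{where} \quad e_{j}(r) := \begin{cases} p & \text{if $j$ is exceptional for $r$},\\ 1/p & \text{otherwise}. \end{cases} \end{displaymath}
In both cases $\kappa(x,r) < 1/2$, that is, $r \in \calR(x)$. Furthermore, \eqref{heights} and the choice of $\eta$ give
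\begin{displaymath} \den(s)^{-\eta} \leq M^{\eta}\den(r)^{-\eta} \leq 2\den(r)^{-\eta}. \end{displaymath}
As $s \mapsto r$ is injective, we conclude that
\begin{equation}\label{good} V''_{j} \leq 2\sqrt{3}\sum_{r \in \calR(x)} e_{j}(r)^{1/2}\den(r)^{-\eta}\kappa(x,r)^{-1/2}. \end{equation}

For a fixed $r$, at most one $j \in H$ is exceptional. Indeed, if $(r + j)/p$ and $(r + k)/p$ both have denominators prime to $p$, then so has their difference $(j - k)/p$, and this forces $j = k$. Therefore
\begin{displaymath} \frac{1}{\sharp H}\sum_{j \in H} e_{j}(r)^{1/2} \leq \frac{1}{\sqrt{p}} + \frac{\sqrt{p}}{\sharp H} \leq \frac{7}{\sqrt{p}}. \end{displaymath}
Averaging \eqref{poor} and \eqref{good} over $j \in H$, and recalling that $p \geq 10^{5}$, we arrive at
\begin{displaymath} \frac{1}{\sharp H}\sum_{j \in H} V(y_{j}) \leq \frac{T}{2} + \frac{14\sqrt{3}}{\sqrt{p}}V(x) \leq T. \end{displaymath}
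Hence $y_{j} \in G$ for some $j \in H$.
\end{proof}

Iterating Lemma \ref{step}, we see that each $x \in G$ belongs to an interval $g_{w}([0,1])$ with $w \in \Phi^{n}$, for every $n$. These intervals meet $K$ and have length at most $p^{-n}$, so $x \in K$. Thus $G \subset K$, and Lemma \ref{large} gives \eqref{goal}. The proof of Theorem \ref{main} is complete.

\section{Proof of Corollary \ref{corollary}}

Recall the terms used in Theorem \ref{ac}. The random walk entropy of $\mu$ is $h = \lim_{m} H(\mu^{*m})/m$, where $H(\cdot)$ now stands for Shannon entropy. The Lyapunov exponent is $\chi = \lim_{m} \frac{1}{m}\int \log\|A\| \, d\mu^{*m}(A)$, the matrices having determinant one. Exponential separation means that distinct products of $m$ elements of the support are at least $\theta^{m}$ apart in a left-invariant Riemannian metric, for some $\theta > 0$. The Furstenberg measure is the unique $\mu$-stationary probability measure on $\R \cup \{\infty\}$.

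Let $\Phi_{0}$ be as in Lemma \ref{count}, and fix $f \in \Phi_{0}$. Choose $k \geq 1$ with $5p^{-k} \leq \epsilon$. Since $\sharp \Phi_{0} \geq p^{2}/12 > 72^{2}p$, we can then choose $n$ so large that
\begin{equation}\label{supercritical} n\log \sharp \Phi_{0} > (n + k)\log(72^{2}p). \end{equation}
Let $\mu$ be the uniform measure on $\Psi_{0} := \{f^{k} \circ g_{w} : w \in \Phi_{0}^{n}\}$. We check the hypotheses of Theorem \ref{ac}.

By Lemma \ref{free}, the family $\Psi_{0}$ has no exact overlaps, so $h = n\log \sharp \Phi_{0}$. A product $g$ of $m$ elements of $\Psi_{0}$ maps $[0,1]$ into itself, with derivative at least $\tau := (72^{2}p)^{-m(n + k)}$. Write $g(y) = (\alpha y + \beta)/(\gamma y + \delta)$ with $\alpha\delta - \beta\gamma = 1$. Evaluating $g$ and $g'$ at $0$ and $1$ gives
\begin{displaymath} |\beta| \leq |\delta| \leq \tau^{-1/2} \quad \text{and} \quad |\alpha + \beta| \leq |\gamma + \delta| \leq \tau^{-1/2}. \end{displaymath}
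Hence $2\chi \leq (n + k)\log(72^{2}p)$, and $h > 2\chi$ by \eqref{supercritical}.

If $w,w' \in \Phi^{N}$ are distinct, then $A_{w}^{-1}A_{w'}$ has determinant one, has entries in $p^{-N}\Z$, and differs from plus or minus the identity. This gives exponential separation.

Each $g \in \Psi_{0}$ has an attracting fixed point in $K$, which is irrational by Lemma \ref{descent}. As $g$ has integer coefficients, its other fixed point is the Galois conjugate of this one. If two distinct elements of $\Psi_{0}$ shared a fixed point, they would therefore share both, and would commute, contrary to Lemma \ref{free}. So, $\Psi_{0}$ contains two hyperbolic elements without a common fixed point, and it generates a Zariski dense subgroup of $\PSL$.

By Theorem \ref{ac}, the Furstenberg measure of $\mu$ is absolutely continuous. By uniqueness, it is the self-conformal measure of $\Psi_{0}$ with equal weights. It is thus supported in $K$, which is nowhere dense.

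It remains to make the maps nearly affine. By (A2), every $g_{I} \in \Phi$ satisfies $|g_{I}''/g_{I}'| = 2|d - b|/\ell_{I} \leq 4$ on $[0,1]$. Since $g_{I}' < 1/p$, the chain rule gives $|g_{w}''/g_{w}'| \leq 4\sum_{i \geq 0} p^{-i} \leq 5$ for all words $w$. The maps in $\Psi_{0}$ send the interval $J := f^{k}([0,1])$ into itself, and $\calL(J) \leq p^{-k}$. Let $\Psi$ be the conjugate of $\Psi_{0}$ under the increasing affine bijection from $J$ to $[0,1]$. Then $|g''/g'| \leq 5p^{-k} \leq \epsilon$ on $[0,1]$ for all $g \in \Psi$, and the other properties are unaffected by the conjugation. \qed

\end{document}
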